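\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\HFZ}{\widehat{HF}_{\Z_2}}
\newcommand{\cz}{c_{\Z_2}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\slk}{\mathbf{sl}}
\newcommand{\LL}{\widehat{\mathcal{L}}}

\begin{document}

\title[Functoriality and effectiveness of the equivariant contact class]{Functoriality and effectiveness of the $\Z_2$-equivariant contact class of transverse knots}
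\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang associated to a transverse knot $K$ a class $\cz(\xi_K)$ in the equivariant Heegaard Floer cohomology of its branched double cover, and showed that it is preserved by symplectic cobordisms built from isotopies, births and saddles. We prove that it is preserved by every symplectic cobordism, using an area filtration on the Floer complex of a bridge diagram. We then prove that the class is effective. In fact, infinitely many knot types have two transverse representatives with equal self-linking numbers, such that one branched double cover has nonvanishing Ozsv\'ath--Szab\'o contact class and the other is overtwisted.
\end{abstract}

\maketitle

\section{Introduction}

In the paper \cite{Pl}, Plamenevskaya studied the contact structure $\xi_K$ on the double cover $\Sigma(K)$ of $(S^3,\xi_{std})$ branched along a transverse knot $K$, together with its Ozsv\'ath--Szab\'o class $c(\xi_K)$ \cite{OS}. Later, Hendricks, Lipshitz and Sarkar \cite{HLS} used the deck transformation to define an $\F[\theta]$-module $\HFZ(\Sigma(K),p)$ for a knot with a basepoint $p$.

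In the paper \cite{Kang}, Kang showed that this module is functorial under based knot cobordisms, and lifted $c(\xi_K)$ to a class $\cz(\xi_K)$ in it. His main theorem says that this class is preserved by \emph{symplectically constructible} cobordisms, those which can be assembled from transverse isotopies, symplectic births and symplectic saddles. This is a real restriction: the flexibility results of Dimitroglou Rizell and Golovko \cite{DG} give symplectic concordances whose local maxima cannot be removed (Example \ref{ex:nonconstructible}). In this paper we remove it.

\begin{thm}\label{thm:A}
Let $(S,s)$ be any based symplectic cobordism in $([0,R]\times S^3,d(e^r\alpha_{std}))$, from a based transverse knot $(K_1,p_1)$ at $r=0$ to a based transverse knot $(K_2,p_2)$ at $r=R$. Then
\[
\hat f_{(S,s)}(\cz(\xi_{K_2}))=\cz(\xi_{K_1}).
\]
\end{thm}

The slices of a general symplectic cobordism are not transverse, so the class cannot be followed from one slice to the next. Instead, we assign to each Floer generator of a bridge diagram a signed area. For a transverse knot, $\cz$ is represented by the unique generator of least area. Along a symplectic cobordism, the area of every other generator is strictly increasing. The theorem follows by comparing these two facts.

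Kang also asked whether $\cz$ is effective, that is, whether it can distinguish transverse knots of the same knot type and self-linking number. Harvey, Kawamuro and Plamenevskaya \cite{HKP} had found that many of the known pairs of this kind have contactomorphic branched double covers. Whether any such pair has non-contactomorphic cyclic branched covers was recently posed as \cite[Question 1.9]{KN}. We answer both questions.

\begin{thm}\label{thm:B}
Infinitely many knot types have transverse representatives $K,K'$ with $\slk(K)=\slk(K')$, such that $c(\xi_K)\ne0$ and $\xi_{K'}$ is overtwisted. For these knots, $\cz(\xi_{K'})$ is divisible by $\theta$ and $\cz(\xi_K)$ is not.
\end{thm}

There are several related results. In non-equivariant monopole Floer homology, the contact class is natural under all strong symplectic cobordisms, by Mrowka--Rollin \cite{MR} and Echeverria \cite{Ec}. For the Heegaard Floer cobordism maps this is a question of Hedden and Tovstopyat-Nelip \cite[Question 1.4]{HT}; see \cite{Iida} for its recent status. Setting $\theta=0$ in Theorem \ref{thm:A} gives such a naturality, for the map summed over $\mathrm{Spin}^c$ structures, for branched double covers of symplectic knot cobordisms. Iida and Taniguchi \cite{IT} defined a Seiberg--Witten analogue of $\cz$, and Kang \cite{Kang2} defined a common refinement of $\cz$ and the LOSS invariant, which lies in a different group.

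Our methods also have precedents. Ozsv\'ath and Szab\'o \cite{OS} defined the contact class as the bottom of a filtration, and filtrations by the lift of a braid axis appear in \cite{Ro,BVV}. Signed areas in a planar projection are familiar from \cite{Ch}, and are used to study slices of Lagrangian surfaces in \cite{ELST}. The proof of Theorem \ref{thm:B} rests on the contact closures of Baldwin and Sivek \cite{BS} and on a computation of Ng, Ozsv\'ath and Thurston \cite{NOT}.

\section{$\HFZ$ of branched double covers along long links}

Write $S^3=\{|u|^2+|v|^2=1\}\subset\C^2$, $q=(0,-1)$ and $O=\{u=0\}$. Recall that the Cayley transform
\[
(z,h)=\Big(\frac{u}{1+v},\ \frac{\operatorname{Im}v}{2|1+v|^2}\Big)
\]
identifies $(S^3-\{q\},\xi_{std})$ with $\C\times\R$, equipped with $\ker(dh+\lambda)$. Here $z=x+iy$ and $\lambda=\frac12(x\,dy-y\,dx)$. It takes $O$ to the $h$-axis. The unit disk in the plane $\{h=0\}$ and its exterior are two pages of the open book $\arg v$.

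\begin{defn}
A \emph{long link} is an oriented link in $\C\times\R$ which, outside a slab $\{|h|\le M\}$, consists of two vertical rays oriented upwards. It closes up to a link in $S^3$ based at $q$. Its \emph{projection} is the image in $\C$ of the part inside the slab.
\end{defn}

Suppose that the projection is generic. Divide it alternately into A-arcs and B-arcs, so that overcrossings lie on A-arcs, undercrossings lie on B-arcs, and the long component begins with an A-arc and ends with a B-arc. Number the arcs so that $A_i$ ends and $B_i$ begins at a common point $d_i$, for $1\le i\le m$. We call the result an \emph{adapted} bridge diagram on $S^2=\C\cup\{q\}$. The two rays are the arcs through the basepoint, which are discarded in the construction of \cite{HLS}.

Let $\pi:\Sigma\to S^2$ be the double cover branched at $q$ and at the ends of the arcs, with deck transformation $\tau$. Put $\alpha_i=\pi^{-1}(A_i)$ and $\beta_i=\pi^{-1}(B_i)$. As usual, $\Sigma$ is oriented as the boundary of the $\alpha$-handlebody. This handlebody lies over $\{h\geq0\}$, so $\pi$ reverses the standard orientation of $\C$. The module $\HFZ$ is the cohomology of the free $\F[\theta]$-module on $\mathbb{T}_\alpha\cap\mathbb{T}_\beta$, with differential $\partial^*+\theta(1+\tau)$. We denote a generator and its dual by the same letter. There is a distinguished generator
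\[
\bo=\{d_1,\dots,d_m\}.
\]

We use the following results of \cite[\S\S5--8]{Kang}, which build on \cite[\S6]{HLS}.

\begin{thm}[Kang]\label{thm:kang}
\leavevmode
\begin{enumerate}
\item The module $\HFZ(\Sigma(K),p)$ is natural. A based cobordism $(S,s)$ from $(K_1,p_1)$ to $(K_2,p_2)$ induces a map
\[
\hat f_{(S,s)}:\HFZ(\Sigma(K_2),p_2)\to\HFZ(\Sigma(K_1),p_1)
\]
which depends only on its isotopy class, and can be computed from any movie of bridge diagrams for it.
\item The class $\cz(\xi_K)$ is represented by $\bo$ in the Honda--Kazez--Mati\'c diagram of a closed braid representing $K$. It is preserved by the maps induced by transverse isotopies.
\item Reduction modulo $\theta$ takes $\cz(\xi_K)$ to $c(\xi_K)$. A transverse stabilization multiplies $\cz(\xi_K)$ by $\theta$.
\end{enumerate}
\end{thm}

The maps in (1) are composites of the following.
\begin{itemize}
\item Diffeomorphism maps, and continuation maps for isotopies of arcs and for changes of almost complex structure.
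\item Equivariant triangle maps, for handleslides and saddles. The third vertex is the top generator $\Theta$, and the coefficient of $\theta^k$ counts triangles of Maslov index $-k$ in families.
\item The birth or death of a circle next to the basepoint. Such a circle has two generators $\Theta^+,\Theta^-$, joined by two bigons from $\Theta^+$ to $\Theta^-$. The birth map is dual to $\bx\mapsto\bx\times\Theta^+$. The death map is dual to the map $\bx\times\Theta^-\mapsto\bx$, $\bx\times\Theta^+\mapsto0$.
\end{itemize}
Modulo $\theta$, these are the duals of the usual maps on $\widehat{CF}$. A bridge stabilization is a birth followed by a saddle, and a destabilization is a saddle followed by a death. We take almost complex structures which are standard near the finitely many divisors we consider, so that holomorphic curves meet these divisors nonnegatively.

Finally, a \emph{symplectic cobordism} is an embedded symplectic surface in $([0,R]\times S^3,d(e^r\alpha_{std}))$ which is cylindrical near both ends. It is \emph{based} if it comes with an arc $s$ joining the two basepoints. The trace of a transverse isotopy is symplectic once it is stretched enough.

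\section{The winding filtration}

A generator $\bx$ determines a point $a_i\in A_i$ and a point $b_i\in B_i$ for every $i$, and $\{a_i\}=\{b_i\}$ as sets. Hence
\[
Z(\bx)=\sum_i\big(A_i[a_i\to d_i]+B_i[d_i\to b_i]\big)
\]
is a 1-cycle in $\C$, where the brackets denote subarcs.

\begin{defn}
Let $w_\bx(z)$ be the winding number of $Z(\bx)$ around $z$. The \emph{area} of $\bx$ is
\[
\mathcal{A}(\bx)=\int_{Z(\bx)}\lambda=\int_\C w_\bx\,dx\,dy.
\]
\end{defn}

The cycle $Z(\bx)$ is empty exactly when $\bx=\bo$. It is a union of edges of the projection, each taken once with the orientation of the link. \emph{It leaves a strand only at an undercrossing, and then continues along the overstrand.} So, if we regard $Z(\bx)$ as a union of subarcs of the link, its total change of height is cancelled by upward jumps:
\begin{equation}\label{eq:jumps}
-\int_{Z(\bx)}dh=\sum_{\text{crossings in }\bx}(h_{\mathrm{over}}-h_{\mathrm{under}})\ \ge\ 0.
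\end{equation}
The formula for $Z(\bx)$ makes sense for any ordered pair of systems of arcs with the same marked ends $d_i$. In particular it defines $w_\Theta$ for the third vertex of a triangle.

\begin{lem}\label{lem:domain}
Let $D$ be the domain of a disk from $\bx$ to $\by$ which misses the basepoint, and let $n(z)$ be the sum of its multiplicities at the two lifts of $z$. Then $n=w_\by-w_\bx$. For a triangle from $\bx$ and $\Theta$ to $\by$, we have $n=w_\by-w_\bx-w_\Theta$.
\end{lem}

\begin{proof}
Since arcs are contractible, the part of $\partial(\pi_*D)$ on each arc is determined by its endpoints. For a disk it runs from $\bx$ to $\by$ on the A-arcs, and from $\by$ to $\bx$ on the B-arcs. Thus $\partial(\pi_*D)=Z(\bx)-Z(\by)$. The formula follows because $n$ vanishes near $q$ and $\pi$ reverses orientation. Triangles are treated in the same way.
\end{proof}

The same formula holds for the strips counted by an isotopy of arcs, at any point which the isotopy avoids. Since we work with cochains, the lemma shows that the differential does not increase $w$ at any point.

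A generic movie of long links has finitely many singular times. These are Reidemeister moves, births, deaths, saddles, and \emph{end moves}, in which an end of the projection crosses a strand.

\begin{lem}\label{lem:filtered}
Let $P\subset\C$ be finite. Take a generic movie of long links whose projections avoid $P$, and choose adapted diagrams at its ends. The movie can be refined, without changing the isotopy class of its trace, to a sequence of the moves of Section 2 whose composite chain map $\Phi$ has the following properties.
\begin{enumerate}
\item If $\by$ appears in $\Phi(\bx)$, then $w_\by\le w_\bx$ on $P$.
\item If the movie is an isotopy, then $\Phi$ preserves relative Maslov gradings. Moreover, for each value of $w|_P$, the associated graded map is a quasi-isomorphism modulo $\theta$.
\item If the movie is an isotopy, and $\bo$ is the only generator with $w|_P=0$ at either end, then the coefficient of $\bo$ in $\Phi(\bo)$ is $1$.
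\end{enumerate}
\end{lem}

\begin{proof}
Between singular times the projection changes by an isotopy of the plane fixing $P$, which induces the identity on generators.

We perform a birth next to $q$, and then carry the new circle to its place along a path avoiding $P$, by sliding the arcs which it meets over its two arcs. A death is treated in the opposite order. Combining these with a saddle, we can insert or delete two consecutive subdivision points anywhere. This relates any two adapted diagrams of a projection, and lets us assume that the strands involved in a move are divided into short arcs. A Reidemeister I or II move is then an isotopy of one arc. A Reidemeister III move or an end move is an isotopy together with a handleslide over a short arc. A saddle replaces two short B-arcs by two others.

All these steps take place near the projection and the chosen paths, hence away from $P$. In each triangle map, the old and new systems of arcs lie together in a disjoint union of disks missing $P$, so $w_\Theta=0$ on $P$. Lemma \ref{lem:domain} and positivity of intersections now give (1).

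Discard the terms which decrease $w|_P$, and set $\theta=0$. What remains are the duals of the usual maps between the sutured complexes of the diagrams punctured at $\pi^{-1}(P\cup\{q\})$. For an isotopy, they come from Heegaard moves and from cancelling pairs of handles. Such maps are quasi-isomorphisms \cite{Ju}. Each Heegaard move or cancelling pair also preserves relative gradings, with $\theta$ in degree one. This proves (2).

In the situation of (3), the coefficient is $1$ modulo $\theta$ by (2). The $\mathrm{Spin}^c$ structure of $\bo$ is $\tau$-invariant and $\tau$ acts on $H^2$ by $-1$, so it is torsion and carries a relative $\Z$-grading. Hence the coefficient is a monomial, and equals $1$.
\end{proof}

\section{The equivariant contact class}

\begin{lem}\label{lem:min}
In an adapted diagram of a transverse long link, $\mathcal{A}(\bx)>0$ for every $\bx\neq\bo$, and $\bo$ is a cocycle.
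\end{lem}

\begin{proof}
Since $dh+\lambda$ is positive along the link, \eqref{eq:jumps} gives $\mathcal{A}(\bx)>-\int_{Z(\bx)}dh\ge0$. By Lemma \ref{lem:domain}, a nonzero nonnegative domain ending at $\bo$ would start at a generator of negative area. So $\partial^*\bo=0$, and clearly $\tau\bo=\bo$.
\end{proof}

To compare $[\bo]$ with Kang's class, we put closed braids in a convenient position. Start with the trivial closed $n$-braid formed by $O$ and $n-1$ circles $\{u=u_i\}$, with $|u_i|$ close to $1$. These circles project to small disjoint counterclockwise loops. They ascend through the unit disk and descend outside it. Pull the ascending part of each one radially inwards, keeping $h$ increasing along it, until it reaches a thin cylinder $\delta\times\R$ about the axis. There insert a braid $b$, made nearly vertical.

Since $\lambda$ vanishes on radial lines, the result is transverse both to $\xi_{std}$ and to the pages of $\arg v$. So it is the transverse closure of $b$, and we say that it is in \emph{petal position}. Outside $\delta$, its projection consists of $n-1$ disjoint counterclockwise petals. By Bennequin's theorem, every based transverse knot can be transversely isotoped into petal position.

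The Honda--Kazez--Mati\'c diagram of Theorem \ref{thm:kang}(2) is obtained by placing $d_i$ at the tip of the $i$th petal and pushing the braid below the plane $\{h=0\}$. Its A-arcs are radial, and its B-arcs are their push-offs along the oriented binding, twisted by $b$ inside $\delta$.

\begin{prop}\label{prop:petal}
Let $K$ be in petal position, slightly perturbed so that its projection is generic. In any adapted diagram of $K$, we have $[\bo]=\cz(\xi_K)$.
\end{prop}

\begin{proof}
Let $P$ consist of one point inside each petal. In both the adapted diagram and the Honda--Kazez--Mati\'c diagram, the value of $w_\bx$ at such a point is $1$ if $Z(\bx)$ runs along that petal, and $0$ otherwise. We claim that in both diagrams only $\bo$ avoids all petals. In the Honda--Kazez--Mati\'c diagram, $Z(\bx)$ runs along the $i$th petal unless $a_i=d_i$. In the adapted diagram, a cycle which avoids the petals lies over $\delta$, where $h$ increases along every strand, so it is empty by \eqref{eq:jumps}.

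The two diagrams are related by an isotopy supported over $\delta$. By Lemma \ref{lem:filtered}(1) and (3), the corresponding chain map takes $\bo$ to $\bo$.
\end{proof}

\section{Functoriality of $\cz$ under all symplectic cobordisms}

We first arrange that all slices of a cobordism are long links. Extend $S$ and $s$ by cylindrical ends to $\R\times S^3$, and write $\omega=d(e^r\alpha_{std})$.

\begin{lem}\label{lem:straight}
Suppose that both ends of $(S,s)$ are based at $q$ and agree with $O$ near $q$. After an isotopy of $s$ within $S$ and a compactly supported Hamiltonian isotopy, we have $s=\R\times\{q\}$, and $S$ agrees with $\R\times O$ in $\R\times U$ for some neighborhood $U$ of $q$.
\end{lem}

\begin{proof}
Since $\R\times S^3$ is a simply connected 4-manifold, there is a compactly supported isotopy of embedded lines $s_\sigma$ from $s_0=s$ to $s_1=\R\times\{q\}$. We may assume that $\int_{s_\sigma}e^r\alpha_{std}=0$ for all $\sigma$. Indeed, far up in the convex end, where $e^r$ is large, this integral can be corrected by pushing $s_\sigma$ slightly along $\R\times O$. This moves $s_0$ within $S$ and does not move $s_1$.

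The vectors $v$ with $\omega(\dot s_\sigma,v)>0$ form a convex set. Hence the lines thicken to embedded symplectic strips $e_\sigma$, independent of $\sigma$ near the ends, with $e_0$ in $S$ and $e_1$ in $\R\times O$. By Moser's argument, we can parametrize them so that $e_\sigma^*\omega$ is independent of $\sigma$ near the core.

Let $X_\sigma$ be the velocity of this family. Then $e_\sigma^*(\iota_{X_\sigma}\omega)$ is closed and vanishes near the ends. Its integral along the core is the derivative of $\int_{s_\sigma}e^r\alpha_{std}$, which is zero. So it has a primitive vanishing near both ends. Extend the primitive to a compactly supported function $H_\sigma$ with $dH_\sigma=\iota_{X_\sigma}\omega$ along a thinner strip. The Hamiltonian flow of $H_\sigma$ takes $S$ to an embedded surface containing a neighborhood of $s_1$ in $\R\times O$, as required.
\end{proof}

Now remove $\R\times\{q\}$. What is left is the symplectization $(0,\infty)\times\C\times\R$ with the form $d(t(dh+\lambda))$. Replacing $z$ by $\sqrt t\,z$ as a coordinate, we get
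\[
\omega=dt\wedge dh+dx\wedge dy.
\]
The surface $S$ agrees with $\{z=0\}$ for large $|h|$. For $t\le t_1$ and $t\geq t_2$, its slices are the two given ends, dilated in the $z$-direction. We perturb the part of $S$ in a large slab, so that its slices $L_t$, $t_1\le t\le t_2$, form a generic movie of long links. The perturbed part is still symplectic, and its end slices are still dilations of transverse knots.

Orient $L_t$ as the boundary of the part of $S$ below $t$. If $(z(t,\mu),h(t,\mu))$ is an oriented local parametrization of $L_t$, the symplectic condition reads
\begin{equation}\label{eq:symp}
\partial_\mu h+(dx\wedge dy)(\partial_tz,\partial_\mu z)>0.
\end{equation}
On an interval without singular times, we carry an adapted diagram along with the movie, so that each generator has an area $\mathcal{A}_t$.

\begin{lem}\label{lem:mono}
If $\bx\ne\bo$, then $\frac{d}{dt}\mathcal{A}_t(\bx)>0$.
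\end{lem}

\begin{proof}
Since $Z(\bx)$ is a closed curve in the plane, the derivative of its signed area is $\int_{Z(\bx)}(dx\wedge dy)(\partial_tz,\partial_\mu z)\,d\mu$. By \eqref{eq:symp} this exceeds $-\int_{Z(\bx)}dh$, which is nonnegative by \eqref{eq:jumps}.
\end{proof}

Next let $t_0$ be a singular time. Let $P$ consist of one point in each bounded complementary region of the projection of $L_{t_0}$. For small $\epsilon>0$, Lemma \ref{lem:filtered} gives a chain map $\Phi$ from the complex at time $t_0+\epsilon$ to the complex at time $t_0-\epsilon$.

\begin{lem}\label{lem:coefficient}
The coefficient of $\bo$ in $\Phi(\bo)$ is $1$.
\end{lem}

\begin{proof}
Call a generator \emph{null} if $w|_P=0$. By Lemma \ref{lem:filtered}(1), only null generators contribute to the coefficient, at every step. On either side of $t_0$, at most one bounded region contains no point of $P$, namely the small region which collapses at $t_0$. So, if $\bx\neq\bo$ is null, then $Z(\bx)$ is the boundary of the small region, up to orientation.

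\emph{Reidemeister moves and end moves.} By Lemma \ref{lem:filtered}(3), it suffices to show that $\bo$ is the only null generator. An end move has no small region. In the other cases, a null cycle would leave its strand at every corner of the small region, so each edge of that region would end at an undercrossing. For a Reidemeister II or III move, this fails for the edge on the highest strand. At a Reidemeister I move, there is a point of $L_{t_0}$ with $\partial_\mu z=0$, and there $\partial_\mu h>0$ by \eqref{eq:symp}. So the small loop ascends, and it ends at the overcrossing.

In the remaining cases $t$ has a critical point on $S$. There $dt$ vanishes on the tangent plane, so $dx\wedge dy$ is positive on it. Thus $S$ is locally a graph over $\C$, on which $t=g(z)$, and $L_t$ projects to the counterclockwise oriented boundary of $\{g\le t\}$.

\emph{Births and deaths.} We may assume that the small circle has one A-arc and one B-arc. On the side containing it there are two null generators, $\bo$ and $\bo'$, where $Z(\bo')$ is the circle. They are joined by two bigons. At a birth the circle is counterclockwise, so by Lemma \ref{lem:domain} the bigons run from $\bo$ to $\bo'$, and $\bo$ uses $\Theta^+$. At a death the circle is clockwise, so $\bo$ uses $\Theta^-$.

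By Lemma \ref{lem:filtered}(2), carrying the circle to or from the basepoint preserves both of these generators modulo $\theta$, because they have different gradings. The formulas for the birth and death maps now show that the coefficient is $1$ modulo $\theta$. It is a monomial, as in the proof of Lemma \ref{lem:filtered}(3), so it is $1$.

\emph{Saddles.} There is no small region, so changes of subdivision have coefficient $1$ by Lemma \ref{lem:filtered}(3). It remains to consider the triangle map, from a system $B^-$ before the saddle to a system $B^+$ after it. The two old arcs and the two new arcs bound a square, which is added to $\{g\le t\}$ as $t$ passes $t_0$. Its counterclockwise boundary is therefore the sum of the new arcs minus the sum of the old ones. We take each of the other arcs of $B^+$ to be a push-off to the right, which cobounds a thin counterclockwise lens with the old arc.

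Lemma \ref{lem:domain}, applied to the pair $(B^-,B^+)$, shows that the lifts of the square and of the lenses all start at the points $d_i$. Hence the top generator is $\Theta=\bo$. By the same lemma, a nonnegative triangular domain with all three vertices at $\bo$ is zero. So only the constant class contributes. At each $d_i$, the A-arc lies outside the square or the lens. After a small perturbation, the three curves there bound the usual small triangle with one corner at the top generator. The product of these triangles has Maslov index $0$ and a unique holomorphic representative, so the coefficient is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:kang}(2), we may compose $S$ with traces of transverse isotopies, and so assume that both ends are in petal position. Apply Lemma \ref{lem:straight} and form the movie $L_t$. None of this changes the map to be computed.

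For a nonsingular time $t$, let $N_t$ be the $\F[\theta]$-span of the generators of negative area. Start with the cocycle $\bo$ at time $t_2$, which represents $\cz(\xi_{K_2})$ by Proposition \ref{prop:petal}. We claim that its image at every earlier nonsingular time $t$ lies in $\bo+N_t$.

On an interval without singular times the map is the identity on generators, and Lemma \ref{lem:mono} shows that $N_t$ can only grow as $t$ decreases. So the claim persists there.

Let $t_0$ be a singular time, with $P$ and $\Phi$ as above. The area of a generator on either side has a limit as $t\to t_0$, namely
\[
\overline{\mathcal{A}}(\bx)=\sum_{z\in P}w_\bx(z)\cdot\operatorname{area}(\text{the region of }L_{t_0}\text{ containing }z).
\]
By Lemma \ref{lem:filtered}(1), $\Phi$ does not increase $\overline{\mathcal{A}}$. By Lemma \ref{lem:mono}, every generator in $N_{t_0+\epsilon}$ has $\overline{\mathcal{A}}<0$, and every generator $\by\neq\bo$ below $t_0$ with $\overline{\mathcal{A}}(\by)\le0$ lies in $N_{t_0-\epsilon}$. Hence $\Phi(N_{t_0+\epsilon})\subset N_{t_0-\epsilon}$, and Lemma \ref{lem:coefficient} gives $\Phi(\bo)\in\bo+N_{t_0-\epsilon}$. This proves the claim.

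Finally, $N_{t_1}=0$ by Lemma \ref{lem:min}. So the image at time $t_1$ is exactly $\bo$, which represents $\cz(\xi_{K_1})$ by Proposition \ref{prop:petal}.
\end{proof}

\begin{rem*}
The proof does not use that the ends are connected. For links, the cobordism map of \cite{Kang} is defined only up to monodromy, and we obtain the same equality for the map computed from the above movie.
\end{rem*}

The following example shows that Theorem \ref{thm:A} is strictly stronger than the theorem of \cite{Kang}. It also settles the last question of that paper, as a direct consequence of known results.

\begin{example}\label{ex:nonconstructible}
Dimitroglou Rizell and Golovko \cite{DG} construct a Lagrangian concordance whose concave end is a nontrivial knot and whose convex end is an unknot. Choose a Weinstein neighborhood $T^*(\R_r\times S^1_\varphi)$ of it, compatible with the cylindrical ends. Following Eliashberg \cite{El}, take the graph of $\epsilon e^rd\varphi$. It is a symplectic concordance between transverse push-offs of the ends. A constructible cobordism is isotopic to one without local maxima. But a nontrivial knot has no such concordance to the unknot \cite{Go}. So this concordance is not even smoothly isotopic to a constructible one.
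\end{example}

\section{Effectiveness of $\cz$ and of $c(\xi_K)$}

Recall that the LOSS invariant $\LL(T)\in\widehat{HFK}(-S^3,T)$ of a transverse knot $T$ \cite{LOSS} is effective. We will transfer its nonvanishing to the branched double cover of a suitable satellite of $T$.

Let $V=\R\times S^1\times\R$, with coordinates $(\rho,\varphi,h)$ and contact form $dh+\rho\,d\varphi$. This is the standard neighborhood of the Legendrian circle $\{\rho=h=0\}$. Setting $z=\sqrt{2\rho}\,e^{i\varphi}$ identifies $\{\rho>0\}$ with the complement of the axis in $\C\times\R$. The involution $\iota(\rho,\varphi,h)=(-\rho,-\varphi,h)$ preserves the contact form. By an equivariant Moser argument, $(V,\iota)$ is the contact double cover of $\C\times\R$ branched along two vertical lines in $\{\rho<\epsilon\}$, the covering map being the identity on $\{\rho\ge\epsilon\}$.

Represent $T$ by a transverse long knot which agrees with the axis outside the interior of the cylinder $\mathcal{C}=\{\rho\le1,\ |h|\le1\}\subset\C\times\R$. For small $\epsilon$, choose a contactomorphism from the tube $\{\rho\le\epsilon\}\cap\mathcal{C}$ onto a tube around $T\cap\mathcal{C}$, equal to the identity near $|h|=1$. Let $X_0$ and $X_T$ be the complements in $\mathcal{C}$ of these two tubes. The contact structures near $\partial X_0$ and $\partial X_T$ are then identified.

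\begin{defn}
Given a contact embedding $j:X_0\to Y$, \emph{infection along $j$} replaces $j(X_0)$ by $X_T$. The result depends only on the isotopy class of $j$ through contact embeddings. An oriented Legendrian knot $\ell\subset Y$ determines such a class: shrink $X_0\subset V$ by $(\rho,h)\mapsto(\kappa\rho,\kappa h)$, and identify a neighborhood of $\{\rho=h=0\}$ with a standard neighborhood of $\ell$. We denote the infected manifold by $Y*\ell$.
\end{defn}

Note that reversing the orientation of $\ell$ precomposes the identification with $\iota$.

For a 1-cycle $\eta$, let $\Gamma_\eta$ be the associated local system over the Novikov field of $\F$, and let $c(Y;\Gamma_\eta)\in\widehat{HF}(-Y;\Gamma_\eta)$ be the twisted contact class. We use three known facts.
\begin{itemize}
\item[(F1)] \cite{SV} Attach to the complement of a Legendrian approximation of $T$ the basic slice which makes the sutures meridional and is compatible with negative stabilization. The Honda--Kazez--Mati\'c class of the resulting sutured contact manifold is $\LL(T)$.
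\item[(F2)] \cite[\S1.3]{BS} If the class of a sutured contact manifold is nonzero, then the manifold embeds in a closed contact manifold $\bar Y$, one of its contact closures, with $c(\bar Y;\Gamma_\eta)\neq0$ for some $\eta$. (The theorem in \cite{BS} concerns the image of this class in $HF^+$.)
\item[(F3)] \cite{OS,BS} Nonvanishing of $c(Y;\Gamma_\eta)$ is preserved by connected sums, and by Legendrian surgery away from $\eta$. On a rational homology sphere it is equivalent to nonvanishing of the untwisted class.
\end{itemize}

\begin{lem}\label{lem:closure}
If $\LL(T)\neq0$, there are a closed contact manifold $Y$, a Legendrian knot $\ell\subset Y$ and a 1-cycle $\eta$ with $c(Y*\ell;\Gamma_\eta)\ne0$.
\end{lem}

\begin{proof}
Taking $\epsilon$ small, extend the coordinates $(\rho,\varphi,h)$ of the tube along the whole closed knot $T\subset S^3$, so that $h$ becomes periodic. The form $dh+\rho\,d\varphi$ makes sense for $\rho\le0$ too. Choose a periodic function $k(h)$ with $|k|<\epsilon$, which has exactly two zeros, both simple, and is negative on $[-1,1]$. Let $E$ be obtained from the complement of the tube by attaching $\{k(h)\le\rho\le\epsilon\}$.

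The characteristic foliation of $\partial E$ has two nondegenerate closed leaves, which are meridians. So $\partial E$ is convex with two meridional dividing curves. The tori $\{\rho=\mathrm{const}>0\}$ with integral characteristic slope, once perturbed, bound standard neighborhoods of Legendrian approximations of $T$. Each of these is the negative stabilization of the previous one. The layer between any such torus and $\partial E$ is a basic slice, and it remains one when the preceding stabilization layer is added. Thus $E$ is the manifold in (F1).

By (F2), $E$ embeds in a closed contact manifold $\bar Y$ with $c(\bar Y;\Gamma_\eta)\neq0$. Now $E$ contains $X_T\cup\{-\epsilon'\le\rho\le\epsilon,\ |h|\le1\}$ for some $\epsilon'>0$. Let $Y$ be obtained from $\bar Y$ by replacing $X_T$ with $X_0$. Then $Y$ contains the subset $\{-\epsilon'\le\rho\le1,\ |h|\le1\}$ of $V$, and $\bar Y=Y*\ell$ for $\ell=\{\rho=h=0\}$.
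\end{proof}

For $g\geq1$ and $N\ge0$, consider the braid
\[
\gamma_{g,N}=\sigma_1\sigma_2\cdots\sigma_{2g}\,\Delta^{4N}
\]
on $2g+1$ strands, where $\Delta^2$ is the full twist. Its closure $\hat\gamma_{g,N}$ is a positive torus knot. Choose a copy of $\mathcal{C}$ which meets this knot in two adjacent strands, both vertical and inside $\{\rho<\epsilon\}$. Replacing $X_0$ by $X_T$ gives $(S^3,\xi_{std})$ back, and ties the two strands into $T$. Call the resulting transverse knot $K_{g,N}(T)$.

\begin{prop}\label{prop:satellite}
If $\LL(T)\ne0$, there is a $g$ such that $c(\xi_{K_{g,N}(T)})\neq0$ for all large $N$.
\end{prop}

\begin{proof}
Take two copies of the pair in Lemma \ref{lem:closure}, and let $(Y',\ell_1\cup\ell_2)$ be their connected sum, formed away from the knots. By (F3), the manifold $Y'*(\ell_1\cup\ell_2)$ has nonzero twisted contact class. Choose a supporting open book for $Y'$ with $\ell_1,\ell_2$ on a page as homologically nontrivial curves \cite{Et}. After positive stabilizations, the page $F$ has connected boundary and genus $g\ge1$, and both curves are nonseparating. Push them onto different pages. Identify $F$ with the double cover of a disk branched at $2g+1$ points, so that $\ell_2$ lies over the arc joining the first two. Then $\Delta^4$ lifts to the boundary twist $D_\partial$.

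Legendrian surgery along a nonseparating curve in a page inserts a positive Dehn twist at that page. By the chain relation, for any mapping class $\psi$ of $F$ and all large $n$, the class $\psi D_\partial^n$ is a product of positive twists along nonseparating curves; compare \cite{EH1}. We use this twice. Between the pages of $\ell_1$ and $\ell_2$, we insert a product $\psi D_\partial^n$, where $\psi$ takes the oriented curve $\ell_1$ to $-\ell_2$. After the page of $\ell_2$, we insert a product which makes the total monodromy equal to the lift of $\gamma_{g,N}$. This is possible for all large $N$.

These surgeries turn $Y'$ into the contact branched double cover of $\hat\gamma_{g,N}$ \cite{Pl}. They are disjoint from thin neighborhoods of $\ell_1$ and $\ell_2$, so they commute with infection. By (F3), the manifold
\[
Y_N=\Sigma(\hat\gamma_{g,N})*(\ell_1\cup\ell_2)
\]
has nonzero twisted contact class.

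It remains to identify $Y_N$. The preimage of $\mathcal{C}$ in $\Sigma(\hat\gamma_{g,N})$ is the region $\{|\rho|\le1,\ |h|\le1\}$ of $V$, and we can take $\ell_2$ to be its core. By the choice of $\psi$, we can move $\ell_1$ through the pages, in the complement of $\ell_2$, to a vertical translate of $-\ell_2$. So the two infections take place along a shrunken copy of $X_0$ and a vertical translate of its image under $\iota$. These lie on opposite sides of $\{\rho=0\}$. We can therefore undo the translation and the shrinking while keeping them disjoint.

Thus $Y_N$ is obtained by infection along $X_0$ and $\iota(X_0)$, which are the two lifts of $X_0\subset\mathcal{C}$. In other words, $Y_N$ is the contact double cover branched along $K_{g,N}(T)$. It is a rational homology sphere, so its untwisted contact class is nonzero by (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
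There are transverse knots $T,T'$ of the same knot type with $\LL(T)\ne0$ and $\slk(T')>\slk(T)$. For example, take $T$ to be the non-maximal, non-destabilizable cable of the trefoil found by Etnyre and Honda \cite{EH2}. Its grid invariant is nonzero by \cite[\S3]{NOT}, and the grid invariant agrees with $\LL$ by \cite{BVV}. Smaller examples are given in \cite{CN}.

Let $K=K_{g,N}(T)$ be as in Proposition \ref{prop:satellite}, so that $c(\xi_K)\neq0$. Let $f$ be the framing of the tube around $T$. Form $K''=K_{g,N}(T')$ using a tube with the same framing; the two strands can be brought as close together as needed. Then $K$ and $K''$ are smoothly isotopic.

Push $K$ off along a global nonvanishing section of $\xi_{std}$. Compared with $\hat\gamma_{g,N}$, each of the two strands gains $\slk(T)+1$ in linking number with its own push-off, and $f$ with the push-off of the other. Hence
\[
\slk(K)=\slk(\hat\gamma_{g,N})+2(\slk(T)+1)+2f,
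\]
and likewise for $K''$. So $\slk(K'')>\slk(K)$. Stabilize $K''$ until its self-linking number equals $\slk(K)$, and call the result $K'$.

The branched double cover of a stabilized transverse knot is overtwisted \cite{Pl}. By Theorem \ref{thm:kang}(3), $\cz(\xi_{K'})$ is divisible by $\theta$, while $\cz(\xi_K)$ is nonzero modulo $\theta$. Finally, $\slk(K)\to\infty$ as $N\to\infty$, so infinitely many knot types occur, by the Bennequin inequality.
\end{proof}

\section{Conclusion}

The pair $(\HFZ,\cz)$ is a functor on the whole category of based transverse knots and based symplectic cobordisms. In particular, if there is a symplectic cobordism from $K_1$ to $K_2$ and $\theta^k$ divides $\cz(\xi_{K_2})$, then $\theta^k$ divides $\cz(\xi_{K_1})$. The class $\cz$ is also effective, since no isomorphism of $\F[\theta]$-modules can match the two classes in Theorem \ref{thm:B}. Combining the two theorems, there is no symplectic concordance from $K$ to $K'$, although these knots have the same classical invariants.

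Our proof of Theorem \ref{thm:B} does not give explicit values of $g$ and $N$, and it treats only double covers. Our proof of Theorem \ref{thm:A} relies on the fact that the cycles $Z(\bx)$ only jump upwards, which fails for the obvious cycles attached to Khovanov states. We end with two questions.

\subsection*{Question}
Does the analogue of Theorem \ref{thm:B} hold for cyclic branched covers of every degree?

\subsection*{Question}
Is Plamenevskaya's invariant in Khovanov homology preserved by all symplectic cobordisms?

\end{document}
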